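\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\lto}{\longrightarrow}
\newcommand{\blank}{\text{--}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\TT}{\mathsf{T}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fj}{\mathfrak{j}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\shom}{\mathcal{H}\mathit{om}}
\newcommand{\send}{\mathcal{E}\mathit{nd}}
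\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\Vect}{Vect}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\coker}{coker}

\title{Homological algebra of coherent quiver sheaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gothen and King found a long exact sequence for the $\Ext$ groups in the
category of all twisted quiver sheaves on a ringed space, when the twisting
sheaves are locally free. We prove that the sequence also holds inside the
category of coherent quiver sheaves, for every finite quiver and every ringed
space with noetherian stalks, and inside the category of quiver bundles on any
ringed space. We also remove the assumption of local freeness: the sequence
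holds for the extensions which stay exact under repeated twisting, and this is
the largest exact structure for which it can hold. The proof rests on an
Artin--Rees property of tensor algebras. An example shows that the result for
coherent sheaves fails without the noetherian hypothesis.
\end{abstract}

\section{Introduction}

Let $Q$ be a finite quiver, with vertices $Q_0\neq\emptyset$, arrows $Q_1$ and
head and tail maps $h,t$. Let $(X,\OO_X)$ be a ringed space and fix an
$\OO_X$-module $M_a$ for each arrow $a$. A \emph{twisted $Q$-sheaf}
$V=(V,\phi)$ is a family of $\OO_X$-modules $V_i$, $i\in Q_0$, together with maps
\[
  \phi_a\colon M_a\otimes V_{ta}\lto V_{ha},\qquad a\in Q_1.
\]
It is \emph{coherent} if the $V_i$ are coherent, and it is a \emph{$Q$-bundle}
if they are locally free of finite rank. Holomorphic triples and chains come
from quivers of type $A$. Higgs bundles on a curve come from the quiver with
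one loop.

Suppose that the $M_a$ are locally free. The main theorem of Gothen and King
\cite[Theorem~4.1]{GK} attaches to twisted $Q$-sheaves $V$ and $W$ a long exact
sequence
\begin{multline}\label{eq:GK}
  \cdots\to\Ext^n(V,W)\to\bigoplus_{i\in Q_0}\Ext^n(V_i,W_i)\\
  \to\bigoplus_{a\in Q_1}\Ext^n(M_a\otimes V_{ta},W_{ha})
  \to\Ext^{n+1}(V,W)\to\cdots,
\end{multline}
in which the groups are formed in the categories of \emph{all} twisted
$Q$-sheaves and \emph{all} $\OO_X$-modules.

In geometry one usually works with coherent $Q$-sheaves, and when $Q$ has
oriented cycles the passage to these is not formal. The path algebra may then
have infinite rank, and with two loops it is not noetherian. The free and cofree
modules which make up the standard resolutions need not be coherent, nor even
unions of coherent submodules. Thus \eqref{eq:GK} does not say whether a class
in $\Ext^n(V,W)$ comes from an exact sequence of coherent $Q$-sheaves, and it
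does not by itself bound the homological dimension of their category.

Our aim is to prove \eqref{eq:GK} within the geometric categories, and to do so
without assuming that the $M_a$ are locally free. Put $M=\bigoplus_aM_a$, and
call a short exact sequence \emph{$M$-pure} if it stays exact on tensoring with
$M^{\otimes n}$ for every $n$. If the $M_a$ are locally free, this is no
condition. The main result (Theorem~\ref{thm:main}) is that \eqref{eq:GK} holds
for the Yoneda groups of $M$-pure extensions in each of the following
categories:
\begin{enumerate}
\item[(i)] all sheaves, for any $X$ and any $M_a$;
\item[(ii)] coherent sheaves, for any $X$ with noetherian stalks and any
  finitely presented $M_a$;
\item[(iii)] vector bundles, for any $X$ and any vector bundles $M_a$.
\end{enumerate}
Case (i) contains the theorem of Gothen and King. Almost all the work lies in
case (ii), which covers every locally noetherian scheme and every complex space,
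compact or not.

The hypotheses are sharp in two respects. In cases (i) and (ii), any exact
structure which admits a natural sequence \eqref{eq:GK} consists of $M$-pure
sequences (Proposition~\ref{prop:largest}). Also, (ii) is false on a general
ringed space, even if $\OO_X$ is coherent and $Q$ is one loop twisted by a line
bundle (Example~\ref{ex:circle}). As applications, for locally free twisting we
find the homological dimension of the category of coherent $Q$-sheaves
(Corollary~\ref{cor:hd}) and compare its derived category with that of all
$Q$-sheaves (Theorem~\ref{thm:derived}). On a noetherian scheme, the
hypercohomology groups of \cite{GK} therefore classify coherent extensions of
every length.

The central step is to embed a coherent $Q$-sheaf $W$ in another coherent
$Q$-sheaf so as to kill given extensions by the sheaves $W_i$. We do this over a
local ring in Section~\ref{sec:algebra} and on $X$ in Section~\ref{sec:sheaves}.

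The closest earlier work is that of Mozgovoy \cite{Moz}, who extended
\eqref{eq:GK} to representations in Grothendieck categories with exact twisting
functors. He treats small abelian categories by passing to ind-objects. For
quivers without oriented cycles this leaves the $\Ext$ groups of representations
unchanged, but Example~\ref{ex:circle} shows that it can change them for a loop.
Mattis and Wei{\ss} \cite{MW} proved an $\infty$-categorical counterpart for one
loop in a Grothendieck category. Ren \cite{Ren}, using comparison theorems of
Baudin, obtained a version of it for coherent Frobenius and Cartier modules. For
one loop twisted by a line bundle on a noetherian scheme, case (ii) can be
deduced from the spectral correspondence and the classical Artin--Rees lemma.
Quivers with relations, which we do not consider, were studied by Bartocci,
Bruzzo and Rava \cite{BBR}. Our use of Gr\"obner bases follows Sam and Snowden
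\cite{SS}; see also Nagel and R\"omer \cite{NR} and, for Buchberger's criterion
in a related setting, Morrow and Nagel \cite{MN}.

\section{The tensor algebra}\label{sec:algebra}

Let $R$ be a commutative ring and $M$ an $R$-module. We write
$T(M)=\bigoplus_{n\geq0}M^{\otimes n}$ for the tensor algebra, and
$\TT L=T(M)\otimes_RL$ for an $R$-module $L$.

\begin{definition}
A map of $R$-modules $L\to L'$ is \emph{$M$-pure}, or simply \emph{pure}, if
$\TT L\to\TT L'$ is injective.
\end{definition}

Pure maps are injective. They include the split injections and are closed under
composition, direct sums and pushouts. If $gf$ is pure, so is $f$. A pure map
stays pure when tensored with a direct summand of a direct sum of tensor powers
of $M$.

The following construction will be used throughout. Let $\Gamma$ be an
$R$-algebra, $W$ a left $\Gamma$-module and $u\colon W\to E$ an $R$-linear map.
Define the $\Gamma$-module $E_\Gamma$ as the pushout of
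\[
  W\longleftarrow\Gamma\otimes W\overset{1\otimes u}{\lto}\Gamma\otimes E,
\]
where the left hand map is the action.

\begin{lemma}\label{lem:pushout}
\textup{(1)} The $\Gamma$-linear map $W\to E_\Gamma$ factors $R$-linearly
through $u$. Every $\Gamma$-linear map $W\to W'$ which factors $R$-linearly
through $u$ factors through $W\to E_\Gamma$.

\textup{(2)} The map $W\to E_\Gamma$ is pure if and only if the kernel of
$\Gamma\otimes\TT W\to\Gamma\otimes\TT E$ is killed by the map
$\Gamma\otimes\TT W\to\TT W$ given by the action on the factor $W$.
\end{lemma}

\begin{proof}
The factorization in (1) is $e\mapsto1\otimes e$, and the second assertion is
the universal property of the pushout. For (2), the functor $\TT$ preserves
pushouts, so the kernel of $\TT W\to\TT E_\Gamma$ is the image of the kernel in
question.
\end{proof}

Purity involves all tensor powers of $M$ at once, so we need finiteness results
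which are uniform in the power. Let $S$ be a commutative noetherian ring, let
$N_0,\dots,N_l$ and $L$ be finitely generated $S$-modules, and consider the
$\mathbb N^{l+1}$-graded module
\begin{equation}\label{eq:P}
  P=T(N_0)\otimes_S\cdots\otimes_ST(N_l)\otimes_SL.
\end{equation}
An element of $N_j$ can be inserted, at any chosen position, in the tensors of
a given degree in $T(N_j)$. This gives a linear map from one homogeneous
component of $P$ to another, which we call an \emph{insertion}. A graded
submodule of $P$ is \emph{stable} if all insertions preserve it. It is
\emph{generated} by a set of homogeneous elements if it is the least stable
submodule containing them.

Suppose that the $N_j$ and $L$ are free, with ordered bases. Then $P$ has a
basis of \emph{monomials} $(\alpha;w_0,\dots,w_l)$, where $\alpha$ is a basis
vector of $L$ and $w_j$ is a word in the basis of $N_j$. We order the finitely
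many monomials of each degree lexicographically, comparing $\alpha$ first. The
letter $\iota$ will denote a composite, possibly empty, of insertions of basis
vectors. Such maps preserve the order strictly. A \emph{Gr\"obner basis} of a
stable submodule $K$ is a set $G$ of non-zero homogeneous elements of $K$ such
that the leading term of each non-zero homogeneous element of $K$ is a linear
combination of leading terms of elements $\iota(g)$, $g\in G$. By induction on
$\mu$, a homogeneous element of $K$ with leading monomial $\mu$ is then a linear
combination of elements $\iota(g)$ with leading monomials $\leq\mu$.

The next lemma is a form of the noetherian property of $\mathrm{OI}_d$-modules
\cite{SS}. We recall the argument.

\begin{lemma}\label{lem:higman}
Every stable submodule $K\subset P$ is finitely generated. If the $N_j$ and $L$
are free, it has a finite Gr\"obner basis.
\end{lemma}

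\begin{proof}
By taking free modules which surject onto the $N_j$ and $L$, we reduce to the
second statement. If it fails, there are homogeneous $g_1,g_2,\dots\in K$ such
that the leading term of $g_n$ is not a combination of leading terms of elements
$\iota(g_m)$ with $m<n$. Higman's lemma \cite{Hig} says that any infinite
sequence of words in a finite alphabet has an infinite subsequence in which each
word is obtained from the one before by inserting letters. So we may assume that
the leading monomials of the $g_n$ are related in this way. Their leading
coefficients then generate a strictly increasing chain of ideals of $S$, which
is impossible.
\end{proof}

Now fix an ideal $\fq\subset S$ and submodules $N_j'\subset N_j$. For a stable
submodule $K$, let $\fj K$ be spanned by $\fq K$ and by the results of inserting
one element of some $N_j'$ in a homogeneous element of $K$. It is a stable
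submodule of $K$.

\begin{lemma}\label{lem:AR}
For each stable $K\subset P$ there is an integer $c$ such that
$K\cap\fj^nP\subset\fj^{n-c}K$ for all $n\geq c$.
\end{lemma}

\begin{proof}
Let $\widetilde S=\bigoplus_n\fq^n\tau^n$, a noetherian ring. Form the module
$\widetilde P$ as in \eqref{eq:P} from the $\widetilde S$-modules
$\widetilde S\otimes(N_j\oplus N_j'\tau)$ and $\widetilde S\otimes L$. The
evident map $\widetilde P\to P[\tau]$ preserves the degree in $\tau$ and has
image $\bigoplus_n(\fj^nP)\tau^n$. The inverse image of $K[\tau]$ is stable, so
it has finitely many generators. We may take them homogeneous in $\tau$, of
degree at most $c$, say. An element of the inverse image of degree $n$ in $\tau$
is a sum of terms obtained from these generators by insertions and scalar
multiplications of total degree at least $n-c$ in $\tau$. Hence its image lies
in $(\fj^{n-c}K)\tau^n$.
\end{proof}

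We can now prove the Artin--Rees property on which the paper depends.

\begin{proposition}\label{prop:local}
Let $(R,\fm,k)$ be a noetherian local ring, $M$ a finitely generated $R$-module
and $A=T(M)$. Let $W$ be an $A$-module of finite length over $R$, with
annihilator $I\subset A$, and let $u\colon W\to E$ be a pure map to a finitely
generated $R$-module. Then there are an $A$-module $W'$ killed by a power of $I$
and a pure $A$-linear map $W\to W'$ which factors $R$-linearly through $u$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:pushout}(1), the conclusion says exactly that
$W\to E_{A/I^n}$ is pure for some $n\geq1$. This can be checked after a
faithfully flat extension of $R$. By \cite[$0_{\mathrm{III}}$, 10.3.1]{EGA}
there is a flat local map from $R$ to a noetherian local ring $R'$ such that
$R'/\fm R'$ is an algebraic closure of $k$. So we may assume that $k$ is
algebraically closed. We may also replace $M$ by $M\oplus Rx_0$, with $x_0$
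acting as the identity on $W$, because this does not change the pure maps. Thus
we assume that some $x_0\in M$ acts as the identity.

\smallskip
\emph{Step 1: passage to a twisted path algebra.}
The algebra $\Lambda=A/I$ has finite length over $R$, and
$\Lambda/\rad\Lambda=\prod_{i=1}^s\Mat_{d_i}(k)$. Lift the matrix units to a
system of matrix units $\epsilon^i_{pq}\in\Lambda$ with
$\sum_{i,p}\epsilon^i_{pp}=1$, and put $\epsilon=\sum_i\epsilon^i_{11}$.

Consider the quiver with vertices $1,\dots,s$ and one arrow from $j$ to $i$ for
every pair $(i,j)$, twisted by $N_{ij}=M^{\oplus d_id_j}$. Let $\Pi$ be its
twisted path algebra, that is, the tensor algebra over $R^s=\bigoplus Re_i$ of
the bimodule $\Pi_1$ with $e_i\Pi_1e_j=N_{ij}$. For $x\in M$, write
$x^{ij}_{pq}$ for its copy in the summand $(p,q)$ of $N_{ij}$. There is a
homomorphism
\[
  \Pi\lto\epsilon\Lambda\epsilon,\qquad e_i\longmapsto\epsilon^i_{11},\qquad
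  x^{ij}_{pq}\longmapsto\epsilon^i_{1p}\,x\,\epsilon^j_{q1},
\]
which makes $Y=\epsilon W$ a $\Pi$-module. Let $\fn$ be the kernel of the
induced surjection $\Pi\to\epsilon(\Lambda/\rad\Lambda)\epsilon=k^s$, and choose
$b$ with $\fn^bY=0$.

A $\Pi$-module $U$ gives an $A$-module $U^\sharp=\bigoplus_i(e_iU)^{\oplus d_i}$,
on which $x\in M$ acts by the matrix $(x^{ij}_{pq})$. The map
$w\mapsto(\epsilon^i_{1p}w)_{i,p}$ is an $A$-linear isomorphism
$W\cong Y^\sharp$. If $\fn U=0$, then $A$ acts on $U^\sharp$ through
$\Lambda/\rad\Lambda$. Since $U\mapsto U^\sharp$ is exact, $\fn^nU=0$ implies
$I^nU^\sharp=0$.

Let $d=\sum d_i$, and let $Y\to Z$ be the pushout of $u^{\oplus d}$ along the map
$W^{\oplus d}\to Y$ with components $\epsilon^i_{1p}$. It is pure, $Z$ is
finitely generated, and each composite $W\to Y\to Z$ factors through $u$. It is
enough to find a quotient algebra $\Gamma$ of some $\Pi/\fn^n$, through which
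$\Pi$ acts on $Y$, such that $Y\to Z_\Gamma$ is pure. Indeed,
$W=Y^\sharp\to(Z_\Gamma)^\sharp$ is then a direct sum of pure maps
$e_iY\to e_iZ_\Gamma$, and each of its components $W\to e_iZ_\Gamma$ factors
through $u$.

\smallskip
\emph{Step 2: a first quotient.}
Let $J\subset\fn$ be the ideal generated by the modules $N_{ij}$ for $i\neq j$
and $N_i'=N_{ii}\cap\fn$. As an $R$-module, $\Pi$ is a direct sum of tensor
powers of $M$, so $\Pi\otimes\TT Y$ is a submodule of $\Pi\otimes\TT Z$. We claim
that for some $r\geq b$
\begin{equation}\label{eq:J}
  (\Pi\otimes\TT Y)\cap J^r(\Pi\otimes\TT Z)\subset J^b(\Pi\otimes\TT Y),
\end{equation}
where $J$ multiplies the factor $\Pi$. We have $\Pi=\bigoplus_\gamma\Pi_\gamma$,
where $\gamma=(i_0,\dots,i_l)$ runs over the sequences of vertices with
consecutive terms distinct and
\[
  \Pi_\gamma=T(N_{i_0i_0})\otimes N_{i_0i_1}\otimes T(N_{i_1i_1})\otimes\cdots
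  \otimes N_{i_{l-1}i_l}\otimes T(N_{i_li_l}).
\]
Both sides of \eqref{eq:J} decompose accordingly. If $l\geq b$, then
$\Pi_\gamma\subset J^b$ and there is nothing to prove. Only finitely many
$\gamma$ remain. For each of them, $\Pi_\gamma\otimes\TT Z$ has the form
\eqref{eq:P} after reordering the factors, with $l+2$ tensor algebras, and
$\Pi_\gamma\otimes\TT Y$ is a stable submodule. Define $\fj$ using $\fq=0$ and
the submodules $N'_{i_0},\dots,N'_{i_l}$ and $0\subset M$. For $n\geq l$, the
$\gamma$-component of $J^n(\Pi\otimes\TT Z)$ is
$\fj^{n-l}(\Pi_\gamma\otimes\TT Z)$, and likewise for $Y$. So \eqref{eq:J}
follows from Lemma~\ref{lem:AR}.

Put $D=\Pi/J^r$. By \eqref{eq:J}, the kernel of
\[
  f\colon D\otimes\TT Y\lto D\otimes\TT Z
\]
is killed by the action map $D\otimes\TT Y\to\TT Y$.

\smallskip
\emph{Step 3: a commutative ring acting on $D$.}
Let $z=\sum_i(x_0)^{ii}_{11}\in\Pi_1$. It commutes with the $e_i$, and
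$z-1\in\fn$. Choose a finite set $\Sigma$ made up of generators of the modules
$N_{ij}$, $i\neq j$, and $N_i'$. Since $N_{ii}=Re_iz+N_i'$, the algebra $\Pi$ is
generated by the $e_i$, $z$ and $\Sigma$, and the ideal $\fn$ is generated by
$\fm$, $z-1$ and $\Sigma$. In particular there is an $R$-linear surjection
\[
  \pi\colon F=\bigoplus_{(i;\,y_1,\dots,y_l)}R[t_0,\dots,t_l]\lto D,\qquad
  t_0^{n_0}\cdots t_l^{n_l}\longmapsto e_iz^{n_0}y_1z^{n_1}\cdots y_lz^{n_l},
\]
where the finite sum is over $1\leq i\leq s$, $0\leq l<r$ and $y_j\in\Sigma$.

Let $S=R[v_0,\dots,v_r]$ act on each summand of $F$, with $v_0$ acting as $t_0$
and $v_m$, $m\geq1$, acting as the $m$th elementary symmetric function of
$t_0-t_1,\dots,t_{l-1}-t_l$ (zero for $m>l$). These differences are integral over
$S$, so $F$ is a finitely generated $S$-module.

We claim that $\ker\pi$ is an $S$-submodule. The operator $v_0$ covers left
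multiplication by $z$. For the others, note that
\[
  y\longmapsto y+\tau(zy-yz),\qquad y\in\Pi_1,
\]
is a map of $R^s$-bimodules, and so extends to an algebra homomorphism
$\sigma\colon\Pi\to\Pi[\tau]$. It fixes $z$ and the $e_i$ and sends $J$ into
$J[\tau]$, so it induces a map $D\to D[\tau]$. This map is covered on $F$ by
multiplication by $\prod_{j=1}^l(1+\tau(t_{j-1}-t_j))$. Taking the coefficient of
$\tau^m$ proves the claim. Thus $D$ is a finitely generated $S$-module.

Let $\fq=(\fm,v_0-1,v_1,\dots,v_r)\subset S$. The ideal which it generates in
$R[t_0,\dots,t_l]$ has radical $(\fm,t_0-1,\dots,t_l-1)$. Let $F_n\subset F$ be
the direct sum of the $n$th powers of these radicals. Then $\fq^nF\subset F_n$,
and each $\fq^nF$ contains some $F_{n'}$. A product with $r$ factors from
$\Sigma$ vanishes in $D$, so our generators of $\fn$ give
$\fn^{n+r}D\subset\pi(F_n)\subset\fn^nD$. Hence, for every $n$,
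\begin{equation}\label{eq:cofinal}
  \fn^{n'}D\subset\fq^nD\subset\fn^nD\qquad\text{for all large $n'$.}
\end{equation}

\smallskip
\emph{Step 4: conclusion.}
We may regard $D\otimes_R\TT Z=T_S(S\otimes_RM)\otimes_S(D\otimes_RZ)$ as a
module of the form \eqref{eq:P} over $S$. The map $f$ is $S$-linear and its image
is stable. Lemma~\ref{lem:AR}, for the ideal $\fq$ and the zero submodule, gives
$n$ such that
\[
  f^{-1}\bigl(\fq^n(D\otimes\TT Z)\bigr)\subset\ker f+\fq^b(D\otimes\TT Y).
\]
The right hand side is killed by the action map, by Step~2 and
\eqref{eq:cofinal}. Choose $n'\geq b$ with $\fn^{n'}D\subset\fq^nD$ and put
$\Gamma=D/\fn^{n'}D$. Every element of the kernel of
$\Gamma\otimes\TT Y\to\Gamma\otimes\TT Z$ lifts to the left hand side. So
$Y\to Z_\Gamma$ is pure by Lemma~\ref{lem:pushout}(2).
\end{proof}

\begin{remark}
When $M$ is free there is a much shorter proof. By the usual Artin--Rees lemma
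we may suppose that $R$ is artinian. Let $W'$ be the injective hull of $W$ over
$R$, and extend the action of each basis vector of $M$ to $W'$ in any way. Then
$I$ kills the $R$-socle of $W'$, and hence every layer of its socle series.
\end{remark}

\section{Coherent quiver sheaves}\label{sec:sheaves}

Let $(X,\OO)$ be a ringed space, let $M$ be an $\OO$-module and let $B=T(M)$. The
definitions of $\TT$, of pure maps and of $E_\Gamma$, as well as
Lemma~\ref{lem:pushout}, apply without change to sheaves. Coherence is meant in
the sense of Serre \cite{Ser}, and always over $\OO$. We use freely the fact that
a map from the stalk of a finitely presented sheaf, or an equality between stalks
of coherent subsheaves, extends to a neighbourhood.

In the next two lemmas, $\OO$ is coherent with noetherian stalks and $M$ is
coherent.

\begin{lemma}\label{lem:spread}
Let $L\to L'$ be a map of coherent sheaves. Then the kernel $K$ of
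$\TT L\to\TT L'$ is locally generated, under insertions, by finitely many
homogeneous sections. In particular $\Ann_\OO K$ is a coherent ideal, and its
formation commutes with taking stalks and with localizing them.
\end{lemma}

\begin{proof}
We work near a point $x$. Choose compatible surjections $\OO^p\to L$ and
$\OO^q\to L'$, where $\OO^p\subset\OO^q$ is spanned by the first $p$ basis
vectors, and a surjection $\OO^r\to M$. Put $P=T(\OO^r)\otimes\OO^q$ and
$P'=T(\OO^r)\otimes\OO^p$, and let $N$ be the kernel of $P\to\TT L'$. Then $K$ is
the image of $N\cap P'$. The relations of $L'$ and $M$ give finitely many
generators of $N$, in degrees $0$ and $1$.

Choose a finite Gr\"obner basis $G$ of $N_x$, and let $\mu_g$ be the leading
monomial of $g\in G$. After shrinking $X$, the $g$ are sections which generate
$N$, and $g$ involves no monomial greater than $\mu_g$. For a monomial $\mu$, let
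$P_{<\mu}$ be spanned by the smaller monomials of the same degree. Let
$N_{\leq\mu}$ and $N_{<\mu}$ be spanned by the $\iota(g)$ with
$\iota(\mu_g)\leq\mu$ and $\iota(\mu_g)<\mu$ respectively. These sheaves are
coherent, and the equality
\begin{equation}\label{eq:buch}
  N_{\leq\mu}\cap P_{<\mu}=N_{<\mu}
\end{equation}
holds at $x$. Shrink $X$ so that it holds everywhere for the finitely many $\mu$
of degree at most $e=2\sum_{g}\deg g$.

We claim that \eqref{eq:buch} then holds for every $\mu$. Modulo $N_{<\mu}$, a
germ of the left hand side is a sum $\sum a_{\iota,g}\iota(g)$, over pairs with
$\iota(\mu_g)=\mu$, in which the coefficient of $\mu$ is zero. For each $g$ which
occurs, fix one such $\iota_g$. The sum is a linear combination of the
expressions
\[
  \iota(g)-\iota_g(g)\qquad\text{and}\qquad
  \sum_g\Bigl(\sum_\iota a_{\iota,g}\Bigr)\iota_g(g),
\]
and in each of these the coefficient of $\mu$ is zero. Now $\iota$ amounts to an
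occurrence of the word of $\mu_g$ as a subsequence of the word of $\mu$. The
occurrences in any one of the displayed expressions use at most $e$ letters of
$\mu$. Deleting the other letters gives a monomial $\nu$ of degree at most $e$,
and the expression is obtained by reinserting them in an element of
$N_{\leq\nu}\cap P_{<\nu}=N_{<\nu}$. So it lies in $N_{<\mu}$, as claimed.

Given a non-zero homogeneous germ of $N$, take the least $\mu$ for which it lies
in $N_{\leq\mu}$. By \eqref{eq:buch}, $\mu$ is its leading monomial. In each
degree the monomials of $P'$ precede all others, so $N\cap P'$ is generated by
those $g\in G$ which lie in $P'$. Their images generate $K$. Finally, insertions
are $\OO$-linear, so $\Ann K$ is the annihilator of these finitely many sections
of coherent sheaves.
\end{proof}

Call a two-sided ideal $I\subset B$ \emph{cofinite} if $B/I$ is coherent.

\begin{lemma}\label{lem:cofinite}
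The annihilator of a coherent $B$-module is cofinite. A product of cofinite
ideals is cofinite.
\end{lemma}

\begin{proof}
Both statements are local, so we work near a point $x$. Put
$B_{\leq n}=\bigoplus_{m\leq n}M^{\otimes m}$. For a coherent $B$-module $W$, the
images of the $B_{\leq n}$ in $\send(W)$ form an increasing chain of coherent
sheaves. Two consecutive terms agree at $x$, hence on a neighbourhood, and there
all later terms agree as well. This proves the first statement.

Let $I$ be cofinite. Near $x$ we have $B=B_{\leq n}+I$ for some $n$. The left
ideal $I^\circ$ generated by the coherent sheaf $I\cap B_{\leq n+1}$ satisfies
$B=B_{\leq n}+I^\circ$, by induction on the degree. It follows that $I=I^\circ$,
so $I=\sum_jBf_j$ for finitely many sections $f_j$. If $I'=\sum_iBf_i'$ is also
cofinite, then
\[
  I'I=\sum_jI'f_j=\sum_{i,j}Bf_i'f_j.
\]
So $I/I'I$ is a quotient of a finite sum of copies of $B/I'$, and $C=B/I'I$ is of
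finite type over $\OO$.

Choose a coherent sheaf $C'$ near $x$ with $C'_x=C_x$. The action of $M_x$ and
the element $1$ extend to $C'$ near $x$, and give a $B$-linear map $B\to C'$.
After shrinking, it kills the $f_i'f_j$ and so induces $\beta\colon C\to C'$. The
identity of $C_x$ also extends to an $\OO$-linear map $\alpha\colon C'\to C$.
Near $x$ we have $\beta\alpha=1$, and $\alpha$ is surjective because $C$ is of
finite type. Hence $C\cong C'$ is coherent.
\end{proof}

The exponent in Proposition~\ref{prop:local} varies from point to point, and $X$
need not be quasi-compact. We deal with this by shrinking an ideal step by step,
each time only where purity still fails.

\begin{proposition}\label{prop:global}
Suppose that $\OO$ has noetherian stalks and that $M$ is finitely presented. Let
$W$ be a coherent $B$-module and $u\colon W\to E$ a pure map to a coherent sheaf.
Then there are a coherent $B$-module $W'$ and a pure $B$-linear map $W\to W'$
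which factors $\OO$-linearly through $u$.
\end{proposition}

\begin{proof}
The sheaf $\OO'=\OO/\Ann E$ is a subsheaf of finite type of $\send(E)$, so it is
coherent. It is therefore a coherent sheaf of rings, and an $\OO'$-module is
coherent over $\OO'$ if and only if it is coherent over $\OO$. Replacing $\OO$
and $M$ by $\OO'$ and $\OO'\otimes M$, we may assume that both are coherent.

Let $I=I_0=\Ann_BW$, and define inductively
\[
  K_n=\ker\bigl(\TT W\to\TT E_{B/I_n}\bigr),\qquad \fa_n=\Ann_\OO K_n,\qquad
  I_{n+1}=(I+\fa_nB)\,I_n.
\]
By Lemmas~\ref{lem:spread} and~\ref{lem:cofinite}, each $\fa_n$ is coherent and
each $I_n$ is cofinite. The $I_n$ decrease, so the $K_n$ decrease and the $\fa_n$
increase.

Fix $x\in X$. The ideals $\fa_{n,x}$ are equal to a fixed ideal $\fa$ for all
$n\geq n_0$, say. We claim that $\fa=\OO_x$. If not, let $(R,\fm)$ be the
localization of $\OO_x$ at a prime minimal over $\fa$. For the rest of this
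paragraph, every sheaf stands for its localized stalk. Then $K_n\neq0$ for all
$n$, a power of $\fm$ kills $K_{n_0}$, and $I_n\subset(I+\fm B)^{n-n_0}$ for
$n\geq n_0$. By Lemma~\ref{lem:AR} there is an $l$ with
\[
  K_{n_0}\cap\fm^l\,\TT W=0.
\]
The $B$-module $\overline W=W/\fm^lW$ has finite length over $R$ and is killed by
$(I+\fm B)^l$. Apply Proposition~\ref{prop:local} to the pushout of $u$ along
$W\to\overline W$. We obtain a pure $B$-linear map $\overline W\to U$ such that
$W\to U$ factors through $u$ and $I_nU=0$ for some $n\geq n_0$. By
Lemma~\ref{lem:pushout}(1), $W\to U$ factors through $E_{B/I_n}$. Therefore
\[
  K_n\subset\ker(\TT W\to\TT U)=\ker(\TT W\to\TT\overline W)=\fm^l\,\TT W.
\]
Thus $K_n=0$, a contradiction.

It follows that $\fa_{n_0}=\OO$ on a neighbourhood of $x$. There $K_n=0$ and
$I_n=I_{n_0}$ for all $n\geq n_0$. So the sequence $I_n$ is locally stationary,
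its intersection $I_\infty$ is cofinite, and $W'=E_{B/I_\infty}$ has the required
properties.
\end{proof}

We return to the quiver $Q$ and put $M=\bigoplus_{a\in Q_1}M_a$. For exact
categories we refer to \cite{Buh}; admissible short exact sequences will be
called \emph{conflations} and admissible monomorphisms \emph{inflations}. From
now on $\cA$ is one of the following.
\begin{enumerate}
\item[(i)] The category $\Mod(X)$ of all $\OO_X$-modules, with the $M$-pure
  sequences as conflations. Here $X$ and the $M_a$ are arbitrary.
\item[(ii)] The category $\Coh(X)$ of coherent sheaves, with the $M$-pure
  sequences as conflations. Here the stalks of $\OO_X$ are noetherian and the
  $M_a$ are finitely presented.
\item[(iii)] The category $\Vect(X)$ of locally free sheaves of finite rank, with
  all short exact sequences of such sheaves. Here $X$ is arbitrary and the $M_a$
  belong to $\Vect(X)$.
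\end{enumerate}
The $M$-pure sequences do form an exact structure. The only axiom not covered by
the properties of pure maps listed in Section~\ref{sec:algebra} concerns a
composite of admissible epimorphisms $E\to E'\to E''$. If these have kernels $L$
and $L'$ and the composite has kernel $K$, then $\TT L\to\TT K\to\TT L'$ is
exact. Since $\TT L'\to\TT E'$ and $\TT L\to\TT E$ are injective, so is
$\TT K\to\TT E$.

In each case $M_a\otimes\blank$ is an exact functor on $\cA$. Let
$\cR=\cR(\cA)$ be the category of twisted $Q$-sheaves whose components lie in
$\cA$. It is an exact category, whose conflations are the sequences which are
conflations at each vertex. If the $M_a$ are locally free, then in cases (i) and
(ii) both $\cA$ and $\cR$ are abelian categories with their usual exact
sequences.

\begin{proposition}\label{prop:embed}
Let $W\in\cR$ and let $u_i\colon W_i\to E_i$, $i\in Q_0$, be inflations in $\cA$.
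There is an inflation $W\to W'$ in $\cR$ whose component at each vertex $i$
factors through $u_i$.
\end{proposition}

\begin{proof}
Make $\widehat W=\bigoplus_iW_i$ a module over $B=T(M)$, by letting $M_a$ act on
$W_{ta}$ through the arrow $a$ and by zero on the other summands. Let
$u\colon\widehat W\to E=\bigoplus_iE_i$ be the sum of the $u_i$. We first find a
$B$-module $U\in\cA$ and a $B$-linear inflation $\widehat W\to U$ which factors
through $u$.

In case (i), take $U=E_B$. The map $B\otimes\TT\widehat W\to B\otimes\TT E$ is
injective, so Lemma~\ref{lem:pushout} applies. In case (ii), use
Proposition~\ref{prop:global}. In case (iii), take $U=E_\Gamma$ with
$\Gamma=\send(\widehat W)$, and let $B$ act through $B\to\Gamma$. This is an
extension of $\Gamma\otimes\coker u$ by $\widehat W$, so it is locally free of
finite rank.

Now put $W_i'=U$ for every $i$, and let the arrow $a$ be given by the action of
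$M_a\subset B$. The composites $W_i\to\widehat W\to U$ form the required
inflation.
\end{proof}

\section{The long exact sequence}\label{sec:main}

For an exact category we write $\Ext^n$ for the Yoneda groups, formed from its
conflations. In case (i) we enlarge the universe, so that all our categories are
small. Since $M_a\otimes\blank$ is exact on $\cA$, it acts on Yoneda extensions,
and as in \cite{GK} we write this action as $f\mapsto1\otimes f$.

As $\cR$ may lack injectives, we use effaceable functors, in the manner of
Grothendieck \cite{Gro} and Buchsbaum \cite{Buc}. An additive functor $H$ from
$\cR$ to abelian groups is \emph{effaceable} if each element of each $H(W)$ is
killed by some inflation $W\to W'$. A $\delta$-functor $(H^n)_{n\geq0}$ is
effaceable if $H^n$ is so for all $n\geq1$. For example, in any exact category
$\Ext^\bullet(V,\blank)$ is effaceable, since a Yoneda extension is killed by its
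first map. The next lemma is standard.

\begin{lemma}\label{lem:delta}
\textup{(1)} If $H^\bullet$ is an effaceable $\delta$-functor and $G^\bullet$ is
any $\delta$-functor, then each natural transformation $H^0\to G^0$ extends
uniquely to a morphism of $\delta$-functors.

\textup{(2)} Let $H_1^\bullet,H_2^\bullet,H_3^\bullet$ be effaceable
$\delta$-functors. Suppose that $0\to H_1^0\to H_2^0\to H_3^0$ is exact on every
object and that the cokernel of the last map is effaceable. Then the morphisms
given by \textup{(1)} fit into a long exact sequence, natural in $W$,
\[
  \cdots\to H_1^n(W)\to H_2^n(W)\to H_3^n(W)\to H_1^{n+1}(W)\to\cdots.
\]
\end{lemma}

\begin{proof}
Any two inflations from $W$ are dominated by their pushout. So $H^{n+1}(W)$ is
the directed union of the groups $\coker(H^n(W')\to H^n(W''))$, taken over the
conflations $W\to W'\to W''$. Part (1) follows by the usual induction on $n$.

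For (2) we use the Gabriel--Quillen embedding of $\cR^{\mathrm{op}}$
\cite[Appendix~A]{Buh}. The left exact additive functors from $\cR$ to abelian
groups form a Grothendieck category $\mathcal L$. Kernels in $\mathcal L$ are
computed objectwise, a map is an epimorphism exactly when its objectwise cokernel
is effaceable, and $W\mapsto\Hom(W,\blank)$ takes conflations to short exact
sequences. For $H\in\mathcal L$ with injective resolution $\mathcal I^\bullet$,
the groups
\[
  \Ext^n_{\mathcal L}(\Hom(W,\blank),H)=H^n(\mathcal I^\bullet(W))
\]
form a $\delta$-functor of $W$, equal to $H$ in degree zero. It is effaceable by
the description of epimorphisms. For $H=H_j^0$ it is therefore $H_j^\bullet$, by
(1). The sequence $0\to H_1^0\to H_2^0\to H_3^0\to0$ is exact in $\mathcal L$,
and its long exact sequence of $\Ext_{\mathcal L}$ groups is the one required.
\end{proof}

\begin{theorem}\label{thm:main}
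Let $Q$ be any finite quiver and let $\cA$ be as in \textup{(i)}, \textup{(ii)}
or \textup{(iii)}. For $(V,\phi)$ and $(W,\psi)$ in $\cR=\cR(\cA)$ there is a
long exact sequence, natural in $W$,
\begin{align*}
  0\to\Hom_\cR(V,W)&\to\bigoplus_{i\in Q_0}\Hom_\cA(V_i,W_i)
    \overset{\partial}{\lto}\bigoplus_{a\in Q_1}\Hom_\cA(M_a\otimes V_{ta},W_{ha})\\
  \to\Ext^1_\cR(V,W)&\to\bigoplus_{i\in Q_0}\Ext^1_\cA(V_i,W_i)
    \overset{\partial}{\lto}\bigoplus_{a\in Q_1}\Ext^1_\cA(M_a\otimes V_{ta},W_{ha})\\
  \to\Ext^2_\cR(V,W)&\to\cdots,
\end{align*}
in which
$\partial(f)=\bigl(f_{ha}\circ\phi_a-\psi_a\circ(1\otimes f_{ta})\bigr)_{a\in Q_1}$.
\end{theorem}

\begin{proof}
Fix $V$. The three columns are $\delta$-functors
$H_1^\bullet,H_2^\bullet,H_3^\bullet$ of $W\in\cR$, and the first is effaceable.
Finitely many classes in groups $\Ext^n_\cA(C,W_i)$, with $n\geq1$ and $C\in\cA$,
can be killed by inflations $W_i\to E_i$ in $\cA$. By
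Proposition~\ref{prop:embed} they can be killed by an inflation in $\cR$. So
$H_2^\bullet$ and $H_3^\bullet$ are effaceable too.

In degree zero the kernel of $\partial$ is $\Hom_\cR(V,W)$, by the definition of
a morphism. To see that the cokernel is effaceable, let
$\beta=(\beta_a)\in H_3^0(W)$. Define $W'\in\cR$ by
\[
  W_i'=W_i\oplus V_i,\qquad
  \psi_a'=\begin{pmatrix}\psi_a&-\beta_a\\0&\phi_a\end{pmatrix}.
\]
Then $W\to W'$ is an inflation, and it sends $\beta$ to $\partial(s)$, where
$s_i\colon V_i\to W_i'$ is the inclusion. Lemma~\ref{lem:delta}(2) now gives a
long exact sequence.

The forgetful maps $H_1^\bullet\to H_2^\bullet$ form a morphism of
$\delta$-functors. So do the maps $\partial$, because the class $\eta$ of a
conflation $W\to W'\to W''$ satisfies
$\psi_a\circ(1\otimes\eta_{ta})=\eta_{ha}\circ\psi_a''$. By the uniqueness in
Lemma~\ref{lem:delta}(1), these are the maps of the sequence.
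\end{proof}

The \emph{homological dimension} of a non-zero abelian category is the supremum
of the $n$ for which $\Ext^n$ is not identically zero.

\begin{corollary}\label{cor:hd}
Suppose that $\OO_X$ has noetherian stalks, that the $M_a$ are locally free of
finite rank, and that $\Coh(X)$ has homological dimension $d<\infty$. Then the
category of coherent twisted $Q$-sheaves has homological dimension at most $d+1$.
Equality holds if some $M_a$ has positive rank everywhere.
\end{corollary}

\begin{proof}
The bound is immediate from the theorem. Choose $C$ and $L$ with
$\Ext^d(C,L)\neq0$. Since $C$ embeds in $M_a\otimes M_a^\vee\otimes C$ and
$\Ext^d(\blank,L)$ is right exact, we have
$\Ext^d(M_a\otimes M_a^\vee\otimes C,L)\neq0$. Let $V$ be $M_a^\vee\otimes C$
placed at $ta$ and let $W$ be $L$ placed at $ha$, with all arrows zero. Then
$\partial=0$, so $\Ext^{d+1}_\cR(V,W)\neq0$.
\end{proof}

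We now show that the restriction to pure sequences is forced.

\begin{proposition}\label{prop:largest}
In case \textup{(i)} or \textup{(ii)}, give $\cA$ any exact structure, and give
$\cR$ the structure induced at the vertices. Suppose that for every $V$ there is
an exact sequence, natural in $W$,
\[
  \bigoplus_{a}\Ext^1_\cA(M_a\otimes V_{ta},W_{ha})\lto\Ext^2_\cR(V,W)\lto
  \bigoplus_{i}\Ext^2_\cA(V_i,W_i).
\]
Then every conflation of $\cA$ is $M$-pure.
\end{proposition}

\begin{proof}
Fix an arrow $a$. For $L\in\cA$, let $L^t$ and $L^h$ denote $L$ placed at $ta$ and
at $ha$ respectively, with all arrows zero. In an extension of $L^t$ by $N^h$ the
arrow $a$ induces a map $M_a\otimes L\to N$. This defines a surjection
\[
  \theta\colon\Ext^1_\cR(L^t,N^h)\lto\Hom(M_a\otimes L,N),
\]
natural in $L$ and $N$.

Let $L\to L'\to L''$ be a conflation. Take $N=M_a\otimes L$ and choose $\xi$ with
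$\theta(\xi)=1$. The obstruction to extending $\xi$ to $(L')^t$ lies in
$\Ext^2_\cR((L'')^t,N^h)$. It is killed by some inflation $N\to N'$: first kill
its image in the right hand term of the given sequence, and then kill a preimage
in the left hand term. Applying $\theta$ to the resulting class in
$\Ext^1_\cR((L')^t,(N')^h)$, we see that the inflation $M_a\otimes L\to N'$
factors through $M_a\otimes L\to M_a\otimes L'$. The latter map has a cokernel,
so it is an inflation \cite[Proposition~2.16]{Buh}. Thus every functor
$M_a\otimes\blank$ preserves inflations. By iteration, all inflations are pure.
\end{proof}

In particular, on a variety or a complex space with coherent $M_a$, the $\Ext$
groups formed from \emph{all} exact sequences of coherent sheaves fit into a
natural sequence \eqref{eq:GK} if and only if the $M_a$ are locally free. Indeed,
purity of the inclusion of the ideal of a closed point $x$ in $\OO_X$ gives
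$\mathrm{Tor}_1(M_{a,x},k(x))=0$.

The noetherian hypothesis in (ii) cannot be omitted either.

\begin{example}\label{ex:circle}
Let $k$ be a field, $R_0=k[[t]]$ and $H=k((t))/R_0$. Let $R=R_0\oplus H$ with
$H^2=0$. This is a henselian local ring with maximal ideal $tR$. Write $h_n\in H$
for the class of $t^{-n}$. The finitely generated ideals of $R$ are the ideals
$(t^n)$ and $(h_n)$, and each of these two is the annihilator of the other. So
$R$ is coherent. The module $k$ has a periodic free resolution with maps $t$ and
$h_1$, so $\Ext^n_R(k,k)=k$ for all $n\geq0$.

Let $X$ be a circle with the constant sheaf of rings $R$. Then $\OO_X$ is
coherent, and a coherent sheaf is a finitely presented $R$-module $N$ with a
monodromy automorphism $g$. Let $Q$ be one loop, twisted by the line bundle $M$
with monodromy $1+t$. The category $\cR$ of coherent twisted $Q$-sheaves consists
of triples $(N,g,\phi)$ with $\phi\in\End_R(N)$ and
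\[
  g\phi=(1+t)\phi g.
\]
Let $V=(k,1,1)$. We show that the sequence of Theorem~\ref{thm:main} does not
exist for $W=V$.

For any triple, the finite $R$-algebra $R[\phi]\subset\End_R(N)$ is a product of
local rings. So $N=N'\oplus N''$, where $\phi$ is nilpotent on $N'/tN'$ and
invertible on $N''$. This decomposition is preserved by $g$ and by morphisms.
Hence the triples with invertible $\phi$ form a direct factor $\cR''$ of $\cR$.
For such a triple, taking determinants in $g\phi=(1+t)\phi g$ gives
$N\otimes_Rk((t))=0$, since $1+t$ is not a root of unity. Thus $t^nN\subset HN$
for some $n$. As $H=t^nH$, we get $HN\subset H^2N=0$. So $N$ is an $R_0$-module
of finite length, and conversely all such modules are finitely presented over
$R$.

It follows that $\cR''$ is unchanged if we replace $R$ by the noetherian ring
$R_0$. By Corollary~\ref{cor:hd} over a point, the category of finitely generated
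$R_0$-modules with an endomorphism has homological dimension at most $2$. The
coherent sheaves on the circle with coefficients $R_0$ form a direct factor of
that category, by the same decomposition as above. A second application of
Corollary~\ref{cor:hd} shows that $\cR''$ has homological dimension at most $3$.
Hence $\Ext^4_\cR(V,V)=0$.

The sequence would therefore make
$\partial\colon\Ext^3_{\Coh(X)}(k,k)\to\Ext^3_{\Coh(X)}(k,k)$ surjective, where
we identify $M\otimes k$ with $k$. But passing to a stalk gives a map from the
target to $\Ext^3_R(k,k)=k$. It is surjective, being split by the constant sheaf
functor, and it vanishes on the image of $\partial$, because $\phi=1$ and
$1\otimes f$ has the same stalk as $f$. So $\partial$ is not surjective.
\end{example}

\section{Derived categories and hypercohomology}

In this section the $M_a$ are locally free of finite rank. We compare the groups
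$\Ext_\cR$ with those of \cite{GK}, which are formed in the category of all
twisted $Q$-sheaves and which we denote by $\Ext_Q$.

\begin{theorem}\label{thm:derived}
Let $\cA$ be as in \textup{(ii)} or \textup{(iii)}. The natural maps
$\Ext^n_\cR(V,W)\to\Ext^n_Q(V,W)$ are bijective for all $n$ and all $V,W\in\cR$
if and only if the natural maps $\Ext^n_\cA(C,L)\to\Ext^n_{\OO_X}(C,L)$ are
bijective for all $n$ and all $C,L\in\cA$. In particular, if $\OO_X$ has
noetherian stalks, then
\[
  D^b\bigl(\cR(\Coh X)\bigr)\lto D^b_{\mathrm{coh}}\bigl(\cR(\Mod X)\bigr)
\]
is an equivalence if and only if $D^b(\Coh X)\to D^b_{\mathrm{coh}}(\Mod X)$ is
one.
\end{theorem}

\begin{proof}
Placing a sheaf at a vertex with zero arrows, and taking the component at that
vertex, are exact functors. They exhibit the comparison map for $\cA$ as a
retract of the one for $\cR$. This proves one implication.

Conversely, assume that the comparison maps for $\cA$ are bijective. By
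Lemma~\ref{lem:delta}(1) it is enough to show that the $\delta$-functor
$\Ext^\bullet_Q(V,\blank)$ is effaceable on $\cR$. By case (i) of
Theorem~\ref{thm:main} and our assumption, there are natural exact sequences
\[
  H_2^{n-1}(W)\overset{\partial}{\lto}H_3^{n-1}(W)\lto\Ext^n_Q(V,W)\lto H_2^n(W)
\]
for $n\geq1$, where $H_2^\bullet$ and $H_3^\bullet$ are the $\delta$-functors on
$\cR$ from the proof of that theorem. We saw there that $H_2^n$ and the cokernel
of $\partial$ are effaceable. Hence any class in $\Ext^n_Q(V,W)$ is killed by a
composite of two inflations in $\cR$.

Finally, by induction using truncation, either functor of derived categories is
an equivalence exactly when it is bijective on the $\Ext$ groups between coherent
objects.
\end{proof}

The functor $D^b(\Coh X)\to D^b_{\mathrm{coh}}(\Mod X)$ is an equivalence for
every noetherian scheme \cite[II, 2.2.2.1]{SGA6} and every smooth compact complex
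surface \cite[\S5.2]{BV}. Moreover, \cite[Theorem~5.1]{GK} states that when the
$V_i$ are locally free, $\Ext^n_Q(V,W)$ is the $n$th hypercohomology group of the
complex
\[
  C^\bullet(V,W):\quad\bigoplus_{i\in Q_0}\shom(V_i,W_i)\lto
  \bigoplus_{a\in Q_1}\shom(M_a\otimes V_{ta},W_{ha}),
\]
placed in degrees $0$ and $1$, with differential given by the formula for
$\partial$. We obtain the following interpretation of these groups.

\begin{corollary}
Let $X$ be a noetherian scheme or a smooth compact complex surface. Let $V$ be a
twisted $Q$-bundle and $W$ a coherent twisted $Q$-sheaf. Then, for every $n$,
\[
  \mathbb H^n(C^\bullet(V,W))\cong\Ext^n_{\cR(\Coh X)}(V,W).
\]
If $X$ is quasi-projective over a field and $W$ is also a twisted $Q$-bundle,
then the same group classifies the $n$-fold extensions of $V$ by $W$ in the
category of twisted $Q$-bundles.
\end{corollary}

\begin{proof}
The first statement follows from Theorem~\ref{thm:derived} and the results just
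quoted. On a quasi-projective scheme every coherent sheaf is a quotient of a
vector bundle, and the kernel of a surjection of vector bundles is a vector
bundle. So the $\Ext$ groups of $\Vect(X)$ agree with those of $\Coh(X)$, and
Theorem~\ref{thm:derived} applies in case (iii).
\end{proof}

\end{document}
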